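\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fC}{\mathfrak{C}}
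\newcommand{\fD}{\mathfrak{D}}

\title[Twists of $\GL_3$ by rational approximation]{Subconvexity for twists of $\GL_3$ over number fields: a proof by rational approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_3$ over a number field $F$, and let $\chi$ be a Hecke character of finite order and prime conductor $\fq$. We give a short proof that
\[L(\pi\otimes\chi,\tfrac12)\ll N(\fq)^{3/4-\kappa}\]
for every $\kappa<\frac1{24}$, with polynomial dependence on the conductor of $\pi$ and the discriminant of $F$. This contains Berta's theorem, in which $\kappa<\frac1{36}$.
\end{abstract}
\maketitle

\section{Introduction}

The first subconvex bounds on $\GL_3/\Q$ concerned self-dual forms. They are due to Li \cite{Li} in the $t$-aspect and to Blomer \cite{Bl} for quadratic twists. Munshi \cite{Mu1,Mu2} removed self-duality and proved
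\[L(\pi\otimes\chi,\tfrac12)\ll q^{3/4-\kappa}\]
for $\chi$ of prime conductor $q$ and $\kappa<\frac1{308}$. Holowinsky and Nelson \cite{HN} extracted from his argument a \emph{key identity}, which expresses $\chi$ through additive characters and twisted Kloosterman sums. Combined with an amplifier, it gives a much shorter proof and the range $\kappa<\frac1{36}$. Sharma \cite{Sh} later reached $\frac1{32}$ in his work on $\GL_3\times\GL_2$.

Over a number field, Qi \cite{Qi2} treated self-dual representations. Berta \cite{Be} obtained $\kappa<\frac1{36}$ without self-duality, by carrying out the method of \cite{HN} on adelic periods. Schumacher \cite{Sc} has since proved a hybrid bound with the same exponent, again from the key identity.

In this paper we replace the key identity and the amplifier by the triangle inequality and a counting argument. The proof becomes shorter and the exponent improves.

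\begin{theorem}\label{thm:main}
Let $F$ be a number field of degree $d$ and discriminant $D_F$. Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_3/F$ of conductor $\fC(\pi)$, and let $\chi$ be a finite order character of $F^\times\backslash\A^\times$ whose conductor is a prime ideal $\fq$. For every $\epsilon>0$,
\[L(\pi\otimes\chi,\tfrac12)\ll \bigl(|D_F|\,N(\fC(\pi))\bigr)^{c}\,N(\fq)^{\frac34-\frac1{24}+\epsilon}.\]
Here $c$ depends only on $d$. The implied constant depends only on $\epsilon$, on $d$ and on a bound for the archimedean parameters of $\pi$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{Be}. Once the archimedean data are fixed, the field enters only through a power of its discriminant. We do not need the hypothesis of \cite{Be} that $\fC(\pi)$ is coprime to the discriminant. As far as we know, the exponent $\frac1{24}$ is new even for $F=\Q$.
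\end{remark}

\subsection{Strategy and structure of the paper}
Take $F=\Q$ for the moment. Let $X=q^{3/2}$, let $\lambda(n)$ be the coefficients of $L(\pi,s)$, and consider the smoothed sum
\[\Sigma(\alpha)=\sum_{n\asymp X}\frac{\lambda(n)}{\sqrt n}\,e(n\alpha).\]
We expand $\chi$ in additive characters and take absolute values, after which $\chi$ plays no further role. It remains to bound $q^{-1/2}\sum_a|\Sigma(a/q)|$. Parseval's identity gives the convexity bound, and we improve on it by means of two facts.
\begin{enumerate}[(A)]
\item Let $RS=(XY)^{1/2}$, where $S$ and $Y$ are small powers of $q$. Apart from $O(q^{1+\epsilon}/Y)$ exceptions, every $a/q$ lies within $O(1/X)$ of a fraction $b/(rs)$ with $r\asymp R$ and $s\asymp S$.
\item For $n$ distinct fractions of this kind with the same $r$, the sum of $|\Sigma|^2$ is at most about $(RS)^3/X+nR^{1/2}S$.
\end{enumerate}
We treat each $a$ at the first scale $Y$ at which it can be approximated. The few $a$ that are left over are handled by Parseval.

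Several ingredients come from earlier work. Rational approximation followed by Voronoi summation is Miller's method \cite{Mi} for bounding a single $\Sigma(\alpha)$; see \cite{Qi1} for number fields. Kowalski, Lin, Michel and Sawin \cite{KLMS} showed that the method of \cite{HN} needs only a bound for the Fourier transform of $\chi$. They also remarked that a strong enough pointwise bound for $\Sigma(a/q)$ would give a direct proof. Statement (A) is a variance estimate in the spirit of Jutila's circle method \cite{Ju}, with factorable moduli as in \cite{Mu0}, and it ends with the divisor count of \cite[\S5]{HN}. Statement (B) is a large sieve form of the argument in \cite[\S4]{HN}, from which we take the idea of keeping $r$ fixed. What we add is the reduction to (A) and (B), the choice of a scale for each $a$, and a formulation that needs no auxiliary primes, no representatives for the class group and no fundamental units. The parameters of \cite{HN} correspond to the single scale $Y=q^{1/18}$.

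The paper is organized as follows.
\begin{itemize}
\item Sections \ref{sec:notation} and \ref{sec:boxes} contain the notation and a lattice point count.
\item Sections \ref{sec:kl} and \ref{sec:voronoi} collect the standard facts on Kloosterman sums and on $\pi$.
\item In Section \ref{sec:afe} we pass from the central value to additive twists.
\item In Section \ref{sec:main} we state (A) and (B) precisely and deduce Theorem \ref{thm:main}.
\item Sections \ref{sec:A} and \ref{sec:B} prove (A) and (B).
\item The appendix checks the normalization of the Voronoi formula.
\end{itemize}

\section{Notation and basic set-up}\label{sec:notation}

We write $O_F$ for the ring of integers, $\fD$ for the different, $\A=F_\infty\times\A_\fin$ for the ad\`eles, and $\widehat O=\prod_\fp O_\fp$. The absolute values $|\cdot|_v$ are normalized so that the product formula holds. An id\`ele $x$ defines a fractional ideal $(x)$, and
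\[|x|=\prod_v|x|_v=\frac{|x|_\infty}{N((x))},\qquad\text{where }|x|_\infty=\prod_{v\mid\infty}|x|_v .\]
For $x\in F_\infty$, let $\|x\|$ be the largest of the ordinary absolute values of its components. For $t>0$, let $[t]$ be the id\`ele equal to $t^{1/d}$ at each archimedean place and to $1$ elsewhere, so that $|[t]|=t$. A uniformizer $\varpi_\fp$ is also viewed as an id\`ele. The \emph{denominator} of $\zeta\in\A$ is the ideal $\prod_\fp\fp^{\max(0,-v_\fp(\zeta))}$.

Let $\psi=\prod_v\psi_v$ be the standard character of $\A/F$. The largest ideal on which $\psi_\fp$ is trivial is $\fD^{-1}O_\fp$. Additive measures are self-dual, and $\widehat f(\xi)=\int f(x)\psi(-x\xi)\,dx$. Multiplicative measures give $O_\fp^\times$ volume one. A smooth function on $F_\infty^\times$ is \emph{inert} if it is supported in a fixed compact set and its derivatives of each order are $O(1)$.

\subsection{Asymptotic notation}
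Put
\[Q=N(\fq),\qquad P=2N(\fC(\pi)\fD)\in\Z,\qquad k=O_F/\fq .\]
We take $\epsilon$ small in terms of $d$. Implied constants may depend on the data allowed in Theorem \ref{thm:main}. We write $A\prec B$, or $B\succ A$, for
\[A\ll P^{O(1)}Q^{O(\epsilon)}B,\]
where the constants in the exponents depend only on $d$. For example, an ideal of norm $Q^{O(1)}$ has $\prec1$ divisors. Our goal is $L(\pi\otimes\chi,\frac12)\prec Q^{17/24}$.

If $Q\ll P^{O(1)}$, this follows from the convexity bound. We therefore assume that $Q\ge c_1P^{c_2}$, with $c_1$ and $c_2=c_2(d)$ sufficiently large. Then $\fq\nmid P$, and each quantity shown below to be $\prec Q^{-1/12}$ is less than $\frac12$.

\section{Counting in boxes}\label{sec:boxes}

For an id\`ele $z$ we define the \emph{box of volume $|z|$} by
\[B(z)=\{\gamma\in F^\times:\ |\gamma|_v\le|z|_v\text{ for all }v\}.\]
For $x\in F_\infty^\times$ put $\delta(x)=\prod_{v\mid\infty}\min(|x|_v,|x|_v^{-1})$. The triangle inequality for logarithms gives
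\begin{equation}\label{eq:delta}
\delta(x)\delta(\rho x)\le\delta(\rho).
\end{equation}

\begin{lemma}\label{lem:box}
The following hold uniformly among fields of degree $d$.
\begin{enumerate}[\upshape(i)]
\item The box $B(z)$ is empty if $|z|<1$, and $\#B(z)\ll|z|$ in all cases.
\item We have $1+\#B(z)\gg|z|\,N(\fD)^{-1/2}$.
\item For $\sigma>0$, $x\in F_\infty^\times$ and a fractional ideal $\fa$, we have $\sum_{(\gamma)=\fa}\delta(\gamma x)^\sigma\ll_\sigma1$.
\item At most $O(|z|^\epsilon)$ elements of $B(z)$ generate any given ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim is the product formula. If $|z|\ge1$, cover $\{\|x\|\le1\}$ by $O(|z|)$ sets of diameter less than $|z|^{-1/d}$. If $\gamma/z_\infty$ and $\gamma'/z_\infty$ were in the same set for distinct $\gamma,\gamma'\in B(z)$, we would get $|(\gamma-\gamma')/z|<|z|^{-1}$, against the product formula.

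(ii) The set $\{x:\|x/z_\infty\|\le\frac12\}$ has volume $\asymp|z|_\infty$, and the lattice $(z)$ has covolume $\asymp N(\fD)^{1/2}N((z))$. So some coset of the lattice meets the set in $\gg|z|N(\fD)^{-1/2}$ points. Subtract one of these points from the others.

(iii) Sort the generators by the integer parts $n_v$ of $\log|\gamma x|_v$, for $v\mid\infty$. Quotients of generators in one class lie in $B([e^d])$. By (i) each class has $O(1)$ members, and they satisfy $\delta(\gamma x)\ll\exp(-\sum_v|n_v|)$.

(iv) For $\gamma\in B(z)$ we have $\delta(\gamma/z_\infty)=|\gamma/z|_\infty\ge|z|^{-1}$. Apply (iii) with $\sigma=\epsilon$.
\end{proof}

\section{Kloosterman sums}\label{sec:kl}

In this section we work in $F_\fp$, for a prime $\fp\nmid P$ of norm $p$, and we drop the index $\fp$. Thus $p$ is odd and $\psi$ is unramified. We use Weil's bound in the form
\begin{equation}\label{eq:weil}
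\Bigl|\int_{O^\times}\psi(aw+b/w)\,dw\Bigr|\le2|b|^{-1/2}\qquad(a\in F_\fp,\ b\in F_\fp^\times);
\end{equation}
see \cite[Theorem 11.11 and \S12.3]{IK}. (For $|b|=p^n$ with $n\ge2$ this is elementary. Only those $w$ with $aw^2/b\equiv1 \bmod \fp^{\lfloor n/2\rfloor}$ contribute. They form at most two classes, and for odd $n$ a quadratic Gauss sum saves a further $p^{1/2}$ on each.) The indicator function of a ball is an average of additive characters with coefficients of modulus one. Hence \eqref{eq:weil} remains true when $w$ is also restricted to a ball.

Put $\Kl_0=1$, and for $l\ge1$ and $|x|\le p^{2l}$ put
\[\Kl_l(x)=p^{-l/2}\int_{|u|=p^l}\psi(u+x/u)\,du .\]
For $l,l'\ge0$, $|A|=p^{2l}$ and $|A'|=p^{2l'}$, define the correlation
\[\mathcal C(\xi)=\int_O\Kl_l(Am)\overline{\Kl_{l'}(A'm)}\,\psi(-m\xi)\,dm .\]
We need less about it than is proved in \cite[Appendix A]{HN}, and one substitution suffices.

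\begin{lemma}\label{lem:corr}
\begin{enumerate}[\upshape(i)]
\item We have $|\mathcal C(\xi)|\le4\max(1,|\xi|)^{-1/2}$, and $\mathcal C(\xi)=0$ if $|\xi|>p^{\max(l,l')}$.
\item If $l\ne l'$, then $\mathcal C(0)=0$. If $l=l'\ge1$, then $|\mathcal C(0)|$ is a function of $A'/A\in(O/\fp^l)^\times$ whose sum over this group is at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(u)=p^{-l/2}\psi(A/u)1_{|u|=p^l}$ if $l\ge1$, and $f=1_O$ if $l=0$. This function is $O$-periodic and has $L^2$-norm at most $1$. The substitution $u\mapsto A/u$ gives $\Kl_l(Am)=\int f(u)\psi(mu)\,du$ for $m\in O$. Defining $f'$ in the same way from $l'$ and $A'$, we obtain
\[\mathcal C(\xi)=\int f(u)\overline{f'(u-\xi)}\,du .\]
This gives both vanishing statements. It also gives the bound in (i) when $|\xi|\le1$ or $ll'=0$. In the remaining case put $w=1-\xi/u$. Then $du=p^{2l}|\xi|^{-1}dw$ and
\[\frac Au-\frac{A'}{u-\xi}=\frac{A+A'}{\xi}-\frac{Aw+A'/w}{\xi}.\]
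The new variable runs over $|w|=p^{l'-l}$, subject to $|1-w|=|\xi|p^{-l}$. The last condition defines a difference of two balls. We rescale $w$ to a unit and apply \eqref{eq:weil} with $|b|=p^{l+l'}/|\xi|$, which gives
\[|\mathcal C(\xi)|\le p^{-(l+l')/2}\cdot p^{2l}|\xi|^{-1}\cdot p^{l'-l}\cdot4\bigl(p^{l+l'}/|\xi|\bigr)^{-1/2}=4|\xi|^{-1/2}.\]
Finally, if $l=l'\ge1$, then $\mathcal C(0)=\int_{O^\times}\psi(\varpi^l(A-A')w)\,dw$. This equals $1-1/p$, $-1/p$ or $0$ according as $v(A'/A-1)$ is at least $l$, equal to $l-1$, or smaller.
\end{proof}

Globally, for an ideal $\fk$ coprime to $P$ we write $\Kl_\fk(x)=\prod_{\fp^l\|\fk}\Kl_l(x_\fp)$. Only the components of $x$ at the primes dividing $\fk$ need to be defined.

\section{Voronoi summation formula}\label{sec:voronoi}

\subsection{Coefficients}
Let $\omega$ be the central character of $\pi$. Write
\[L(\pi,\tfrac12+s)=\sum_\fn\Lambda(\fn)N(\fn)^{-s},\qquad
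\Lambda(\fm,\fe)=\sum_{\fg\mid\fm,\ \fg\mid\fe}\frac{\mu(\fg)}{N(\fg)}\overline{\Lambda(\fm/\fg)}\Lambda(\fe/\fg),\]
and extend both functions by zero to non-integral ideals. Besides the functional equations of the twists of $\pi$ \cite{GJ}, we use two standard facts.

First, for every place $v$ and every unitary character $\eta$ of $F_v^\times$, the factor $L(\pi_v\otimes\eta,s)$ is holomorphic for $\operatorname{re}(s)>\frac25$, and likewise for $\tilde\pi$ \cite{LRS,MS}.

Second, we have the Rankin--Selberg bound
\begin{equation}\label{eq:RS}
\sum_\fn|\Lambda(\fn)|^2N(\fn)^{-\epsilon}\ll P^{O(1)}.
\end{equation}
Indeed, each Euler factor of the sum is at most that of $L(\pi\times\tilde\pi,1+\epsilon)$, up to a factor $O(1)$ at each prime dividing $\fC(\pi)$. This $L$-value is $\ll P^{O(1)}$ by the Phragm\'en--Lindel\"of principle; see \cite{Br}. From \eqref{eq:RS}, Minkowski's inequality in $\fg$ and the bound $\zeta_F(1+3\epsilon)\le\zeta(1+3\epsilon)^d$, we get
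\begin{equation}\label{eq:RS2}
\sum_{\fm,\fe}|\Lambda(\fm,\fe)|^2N(\fm\fe^2)^{-2\epsilon}\ll P^{O(1)}.
\end{equation}

\subsection{Additive twists}
Let $V$ be inert and let $y$ be any id\`ele. Put $X=|y|^{-1}$ and
\[\Sigma(\zeta)=\sum_{\gamma\in F^\times}\Lambda((\gamma y))\,V(\gamma y_\infty)\,\psi(\gamma y\zeta)\qquad(\zeta\in\A).\]
The ideals $(\gamma y)$ that occur are integral and have norm $\asymp X$. Since $\psi$ is trivial on $F$ and on $\widehat O$,
\begin{equation}\label{eq:period}
\Sigma\text{ is invariant under translation by }y^{-1}F+\widehat O .
\end{equation}

The next statement is the $\GL_3$ Voronoi formula of Miller and Schmid \cite{MSc}, in the adelic form due to Ichino and Templier \cite{IT}. We recall its derivation in order to fix the normalization. From now on $\sigma=\frac1{30}$ and $\fb=\fC(\pi)\fD^3(y)^{-1}$.

\begin{proposition}\label{prop:voronoi}
Suppose that $\|\zeta_\infty\|\le4$ and that the denominator $\fc$ of $\zeta$ is coprime to $P$. Then
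\begin{equation}\label{eq:voronoi}
\Sigma(\zeta)=\varepsilon\sum_{\fe\fk=\fc}\omega(\fk)\sum_{\gamma\in F^\times}\Lambda(\gamma\fb\fe\fk^3,\fe)\,\Kl_\fk\Bigl(\frac{-\gamma}{y\zeta}\Bigr)\,G\Bigl(\frac\gamma{y_\infty}\Bigr).
\end{equation}
Here $|\varepsilon|=1$, and $G$ is a smooth function on $F_\infty^\times$, depending on $\zeta_\infty$, such that
\begin{equation}\label{eq:G}
\mathcal DG(x)\ll_{\mathcal D,J}\delta(x)^{2\sigma}(1+\|x\|)^{-J}
\end{equation}
for every $J\geq0$ and every invariant differential operator $\mathcal D$ on $F_\infty^\times$.
\end{proposition}

\begin{proof}
Treat $F_\infty$ as one place and factor $\Phi(x)=\Lambda((x))V(x_\infty)\psi(x\zeta)$ as $\prod_v\Phi_v(x_v)$. For a quasi-character $\eta$ of $F_v^\times$ put $Z(\Phi_v,\eta)=\int\Phi_v\eta\,d^\times x$. Define $\tilde\Phi_v$ by the identity of meromorphic functions
\begin{equation}\label{eq:dual}
Z(\tilde\Phi_v,\eta^{-1})=\Gamma_v(\eta)Z(\Phi_v,\eta),\qquad
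\Gamma_v(\eta)=\varepsilon(\pi_v\otimes\eta,\tfrac12,\psi_v)\frac{L(\tilde\pi_v\otimes\eta^{-1},\frac12)}{L(\pi_v\otimes\eta,\frac12)}.
\end{equation}
For a quasi-character $\eta$ of $F^\times\backslash\A^\times$, the product $\prod_vZ(\Phi_v,\eta_v)$ is $L(\pi\otimes\eta,\frac12)$ times an entire, rapidly decaying function. The functional equation says that it equals $\prod_vZ(\tilde\Phi_v,\eta_v^{-1})$. Mellin inversion on $F^\times\backslash\A^\times$ and a contour shift give
\[\sum_{\gamma\in F^\times}\Phi(\gamma y)=\sum_{\gamma\in F^\times}\prod_v\tilde\Phi_v(\gamma/y_v).\]

Let $\fp\nmid\fc$. Then $Z(\Phi_\fp,\eta)$ is $L(\pi_\fp\otimes\eta,\frac12)$ for unramified $\eta$, and zero otherwise. An unramified twist multiplies the $\varepsilon$-factor by $\eta(\varpi_\fp)^n$, where $n=v_\fp(\fC(\pi)\fD^3)$. Hence $\tilde\Phi_\fp(x)=\varepsilon(\pi_\fp,\frac12,\psi_\fp)\overline{\Lambda(x\fp^n)}$.

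Let $\fp^j\|\fc$ with $j\ge1$. The computation of \cite[\S6]{IT}, which we check in the appendix, gives
\begin{equation}\label{eq:local}
\tilde\Phi_\fp(x)=\sum_{l=0}^j\omega(\fp)^l\,\Lambda(x\fp^{j+2l},\fp^{j-l})\,\Kl_l(-x/\zeta_\fp).
\end{equation}
This proves \eqref{eq:voronoi} with $G=\tilde\Phi_\infty$.

Finally, $G(x)=\int\Gamma_\infty(\eta)Z(\Phi_\infty,\eta)\eta(x)\,d\eta$, where $\eta$ runs over the quasi-characters with $|\eta|=\prod_{v\mid\infty}|\cdot|_v^{\sigma_v}$. Any fixed $\sigma_v<\frac12-\frac25$ are allowed, since $\Gamma_\infty$ has no poles in that range. By Stirling's formula $\Gamma_\infty(\eta)$ grows polynomially in the continuous and discrete parameters of $\eta$, and $\mathcal D$ contributes a further polynomial factor. As $\Phi_\infty$ is inert, $Z(\Phi_\infty,\eta)$ decays rapidly in these parameters. Take $\sigma_v=2\sigma$ if $|x|_v\le1$, and $\sigma_v$ large and negative otherwise. This gives \eqref{eq:G}.
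\end{proof}

\section{Approximate functional equation}\label{sec:afe}

For $a\in k$, let $\zeta_a$ be the ad\`ele with component $a/\varpi_\fq$ at $\fq$ and $0$ elsewhere. By \eqref{eq:period}, $\Sigma_a=\Sigma(\zeta_a)$ is well defined.

\begin{lemma}\label{lem:afe}
We have
\[L(\pi\otimes\chi,\tfrac12)\prec1+\sup_{V,\,y}\ Q^{-1/2}\sum_{a\in k^\times}|\Sigma_a|,\]
where $V$ is inert and $1\ll X=|y|^{-1}\prec Q^{3/2}$.
\end{lemma}

\begin{proof}
The conductor of $L(\pi\otimes\chi,s)$ is $N(\fC(\pi)\fD^3)Q^3$. We apply the approximate functional equation \cite[Theorem 5.3, Proposition 5.4]{IK} and a dyadic partition of unity. It then suffices to bound sums
\begin{equation}\label{eq:ideal}
\sum_\fn\Lambda(\fn)\chi(\fn)\,g(N(\fn)/X),\qquad1\ll X\prec Q^{3/2},
\end{equation}
where $g$ is supported in $[\frac12,2]$ and has bounded derivatives. (The dual sums are complex conjugates of such sums.)

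Fix a smooth compactly supported function $V_1$ of integral one on $\{x\in F_\infty^\times:|x|_\infty=1\}$. For $x$ in this group and $t>0$, put $V([t]x)=g(t)V_1(x)\overline{\chi_\infty}(x)$. Since $\chi_\infty$ is a product of sign characters, $V$ is inert. Let $\chi_0$ be equal to $\chi_\fq$ on $O_\fq^\times$ and to zero elsewhere. By unfolding, \eqref{eq:ideal} equals
\[\int_{F^\times\backslash\{|y|=1/X\}}\chi(y)\sum_{\gamma\in F^\times}\Lambda((\gamma y))\,V(\gamma y_\infty)\,\overline{\chi_0}(\gamma y_\fq)\,d^\times y .\]
The volume of the domain is comparable to the class number times the regulator, which is $\ll N(\fD)$ \cite[Ch.~XVI, \S1]{La}. For $x\in O_\fq$ we have $\overline{\chi_0}(x)=Q^{-1/2}\sum_{a\in k^\times}g_a\psi_\fq(ax/\varpi_\fq)$, where the $g_a$ are normalized Gauss sums. Since $|g_a|=1$, the lemma follows.
\end{proof}

We now fix $V$ and $y$ as in Lemma \ref{lem:afe}. It remains to show that
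\begin{equation}\label{eq:goal}
\frac1Q\Bigl(\sum_{a\in k^\times}|\Sigma_a|\Bigr)^2\prec Q^{17/12}.
\end{equation}

\begin{lemma}\label{lem:parseval}
We have $\sum_{a\in k}|\Sigma_a|^2\prec Q+X$.
\end{lemma}

\begin{proof}
Sort the $\gamma$ that occur in $\Sigma$ by the class of $\gamma y_\fq$ in $k$. Non-zero differences within a class lie in a box of volume $O(X/Q)$, so each class has $O(1+X/Q)$ members. Orthogonality and the Cauchy--Schwarz inequality give
\[\sum_{a\in k}|\Sigma_a|^2\ll(Q+X)\sum_\gamma|\Lambda((\gamma y))V(\gamma y_\infty)|^2 .\]
Each ideal occurs $O(1)$ times on the right, by Lemma \ref{lem:box}(iii). Now apply \eqref{eq:RS}.
\end{proof}

By Cauchy--Schwarz this proves \eqref{eq:goal} for $X\le Q^{17/12}$. So we assume from now on that
\begin{equation}\label{eq:range}
Q^{17/12}\le X\prec Q^{3/2}.
\end{equation}

\section{Rational approximation}\label{sec:main}

Put $K=Q^{1/12}$. To each scale $1\le Y\le K$ we attach $R,S,T$ by
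\[S=KY,\qquad RS=(XY)^{1/2},\qquad RST=QY .\]
Then $T=QRS/X$, and \eqref{eq:range} gives
\begin{equation}\label{eq:sizes}
Q^{7/12}\le R\prec Q^{2/3},\qquad Q^{1/12}\le S\le Q^{1/6},\qquad T\succ Q^{1/4},\qquad ST\le Q^{1/2}.
\end{equation}
Our denominators will be products $rs$ with $r\in\mathcal N(R)$ and $s\in\mathcal N(S)$, where
\[\mathcal N(R)=\{r\in1+PO_F:\ \|R^{-1/d}r-1\|\le\tfrac12\}.\]
Such $r$ and $s$ have norms $\asymp R$ and $\asymp S$, so they are coprime to $\fq$ as well as to $P$. Our numerators will come from the box
\[\mathcal T=B(z),\qquad z=y\,[RS]\,\varpi_\fq^{-1},\]
of volume $T$. For $t\in\mathcal T$, let $t^*\in k$ be the class of $t/z_\fq\in O_\fq$. Lemma \ref{lem:box} gives
\begin{equation}\label{eq:counts}
\#\mathcal N(R)\ll R,\qquad S\prec\#\mathcal N(S)\ll S,\qquad T\prec\#\mathcal T\ll T .
\end{equation}
For the lower bound on $\#\mathcal N(S)$, choose $s_0\in1+P\Z$ within $P$ of $S^{1/d}$, and note that $\mathcal N(S)$ contains $s_0+P\cdot B([S/(4P)^d])$.

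\begin{definition}
A class $a\in k^\times$ is \emph{$Y$-approximable} if $ars=t^*$ in $k$ for some $r\in\mathcal N(R)$, $s\in\mathcal N(S)$ and $t\in\mathcal T$. We write $\mathcal E_Y$ for the set of the remaining classes in $k^\times$.
\end{definition}

Here are the precise forms of (A) and (B).

\begin{proposition}\label{prop:A}
For $1\le Y\le K$ we have $\#\mathcal E_Y\prec Q/Y$.
\end{proposition}

\begin{proposition}\label{prop:B}
Let $C,M\le Q^2$. Let $\mathcal Z$ be a finite set of ad\`eles $\zeta$ with $\|\zeta_\infty\|\le4$, whose finite parts are distinct modulo $\widehat O$. Suppose that their denominators $\fc$ are coprime to $P$, that $N(\fc)\le C$, and that $N(\fc\cap\fc')\le M$ for any two of them. Then
\[\sum_{\zeta\in\mathcal Z}|\Sigma(\zeta)|^2\prec\frac{C^3}X+M^{1/2}\,\#\mathcal Z .\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ run over the powers of $2$ in $[1,K]$. Let $\mathcal A_Y$ be the set of $a$ that are approximable at scale $Y$ but at no smaller scale, and let $\mathcal A_\infty$ be the set of $a$ that are approximable at none of them. Proposition \ref{prop:A} gives
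\[\#\mathcal A_Y\prec Q/Y,\qquad\#\mathcal A_\infty\prec Q/K,\]
the case $Y=1$ being trivial. There are $O(\log Q)$ of these sets, so it suffices to prove \eqref{eq:goal} for each of them. By Cauchy--Schwarz and Lemma \ref{lem:parseval}, the set $\mathcal A_\infty$ contributes $\prec X/K\prec Q^{17/12}$.

For each $a\in\mathcal A_Y$ choose one solution of $ars=t^*$, and put
\[\theta(a)=\frac t{rs}\in F,\qquad\zeta(a)=\zeta_a-\frac{\theta(a)}y .\]
Then $\Sigma_a=\Sigma(\zeta(a))$ by \eqref{eq:period}. The equation $ars=t^*$ says that $\zeta(a)$ is integral at $\fq$. Since $t\in B(z)$, the denominator of $\zeta(a)$ divides $rs$, and $\|\zeta(a)_\infty\|\le4$.

Suppose that the finite parts of $\zeta(a)$ and $\zeta(a')$ agree modulo $\widehat O$. Then $\theta(a)-\theta(a')$ is zero or lies in $B(y[8^d]\varpi_\fq^{-1})$. This box has volume $8^dQ/X<1$, so it is empty. Hence $\theta(a)=\theta(a')$, and therefore $a=a'$.

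Now group the $a\in\mathcal A_Y$ according to $r$. Proposition \ref{prop:B} applies to each of the $O(R)$ groups, with $C\asymp RS$ and $M\asymp RS^2$. Thus
\[\sum_{a\in\mathcal A_Y}|\Sigma_a|^2\prec R\,\frac{(RS)^3}X+R^{1/2}S\,\#\mathcal A_Y\prec\frac{XY}K+QX^{1/4}K^{1/2}.\]
By Cauchy--Schwarz and $\#\mathcal A_Y\prec Q/Y$, we conclude that
\[\frac1Q\Bigl(\sum_{a\in\mathcal A_Y}|\Sigma_a|\Bigr)^2\prec\frac XK+QX^{1/4}K^{1/2}\prec Q^{\frac32-\frac1{12}}+Q^{1+\frac38+\frac1{24}}=2Q^{17/12}.\qedhere\]
\end{proof}

\section{Bound for the exceptional set}\label{sec:A}

We prove Proposition \ref{prop:A}. Fix $w\in C_c^\infty(F_\infty)$ supported in $\|x-1\|\le\frac12$, with $\widehat w(0)=1$. For $x\in k$, Poisson summation over a coset of the lattice $P\fq$ gives
\begin{equation}\label{eq:poisson}
\sum_{\substack{r\in1+PO_F\\ r\equiv x\bmod\fq}}w(R^{-1/d}r)=\beta\sum_{h\in(P\fq\fD)^{-1}}c_h\,\psi_\fq(-hx),\qquad c_h=\widehat w(R^{1/d}h)\prod_{\fp\mid P}\psi_\fp(-h),
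\end{equation}
where $\beta>0$ does not depend on $x$. We have $c_0=1$ and $c_h\ll1$.

Let $z'$ be an id\`ele with $(z')=(P\fq\fD)^{-1}$ and $z'_\infty=[Q^\epsilon/R]_\infty$, so that $|z'|\prec Q/R$. By Lemma \ref{lem:box}(i) and the rapid decay of $\widehat w$, the sum of $|c_h|$ over the non-zero $h\notin B(z')$ is $\prec Q^{-1}$, hence less than $\frac12$.

If $a\in\mathcal E_Y$, the left side of \eqref{eq:poisson} vanishes at $x=t^*/(as)$ for all $s\in\mathcal N(S)$ and $t\in\mathcal T$. We sum over $s$ and $t$ and isolate the term $h=0$. By \eqref{eq:counts},
\[ST\prec\Bigl|\sum_{h\in B(z')}\sum_{s\in\mathcal N(S)}\sum_{t\in\mathcal T}c_h\,\psi_\fq\Bigl(-\frac{ht^*}{as}\Bigr)\Bigr| .\]
Square this, sum over $a\in\mathcal E_Y$, and extend the sum on the right to all values of $1/a$ in $k$. Orthogonality gives
\[(ST)^2\,\#\mathcal E_Y\prec Q\,n,\]
where $n$ is the number of tuples $(h,s,t,h',s',t')$ with $hts'-h't's\in z_\fq O_\fq$.

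Such a difference is zero or lies in $B(zz'[3^dS]\varpi_\fq)$. By \eqref{eq:sizes} this box has volume $\prec ST/R\le Q^{-1/12}$, so it is empty. Hence $hts'=h't's$.

There are $\prec(Q/R)TS$ choices for $(h,t,s')$. The integral ideals $(h'/z')$ and $(t'/z)$ then divide $(hts'/zz')$, which has norm $\prec Q$. By the divisor bound and Lemma \ref{lem:box}(iv), there are $\prec1$ choices for $h'$ and $t'$, and these determine $s$. Therefore $n\prec QST/R$, and
\[\#\mathcal E_Y\prec\frac{Q^2}{RST}=\frac QY .\]
This proves Proposition \ref{prop:A}.

\section{Bound for the mean square}\label{sec:B}

We prove Proposition \ref{prop:B}.

\subsection{Voronoi summation and Cauchy--Schwarz}
Let $\zeta\in\mathcal Z$ have denominator $\fc$. Let $G$ be as in \eqref{eq:voronoi}, and put $G_\zeta(x)=|x|_\infty^\epsilon G(x)$. This function also satisfies \eqref{eq:G}. We define two vectors, indexed by pairs of integral ideals:
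\[b(\fm,\fe)=\frac{\Lambda(\fm,\fe)}{N(\fm\fe^2)^\epsilon},\qquad
\phi_\zeta(\fm,\fe)=\omega(\fk)\sum_{\gamma:\ \gamma\fb\fe\fk^3=\fm}\Kl_\fk\Bigl(\frac{-\gamma}{y\zeta}\Bigr)G_\zeta\Bigl(\frac\gamma{y_\infty}\Bigr).\]
Here $\fk=\fc/\fe$, and $\phi_\zeta(\fm,\fe)=0$ if $\fe\nmid\fc$. In the last sum,
\[N(\fm\fe^2)=|\gamma/y|_\infty\,N(\fC(\pi)\fD^3\fc^3)/X .\]
So \eqref{eq:voronoi} gives $\Sigma(\zeta)\prec|\sum_{\fm,\fe}b(\fm,\fe)\phi_\zeta(\fm,\fe)|$. By \eqref{eq:RS2} we have $\|b\|_2\prec1$. The norm of a Gram matrix is at most its largest absolute row sum (Bombieri's form of Bessel's inequality). Hence
\begin{equation}\label{eq:gram}
\sum_{\zeta\in\mathcal Z}|\Sigma(\zeta)|^2\prec\max_{\zeta\in\mathcal Z}\sum_{\zeta'\in\mathcal Z}|\langle\phi_\zeta,\phi_{\zeta'}\rangle| .
\end{equation}

The inner product is a sum over factorizations $\fc=\fe\fk$, $\fc'=\fe\fk'$, and over pairs $\gamma,\gamma'$ such that $\gamma\fb\fe\fk^3=\gamma'\fb\fe\fk'^3$ is integral. Write $\gamma'=\rho\gamma$, so that $\rho$ runs over the generators of $(\fc/\fc')^3$, if there are any. Choose an id\`ele $\nu$ with $(\nu)=\fb\fe\fk^3$ and $\nu_\infty=1/y_\infty$. Then
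\begin{equation}\label{eq:inner}
|\langle\phi_\zeta,\phi_{\zeta'}\rangle|\le\sum_{\fe}\sum_\rho\Bigl|\sum_{\gamma\in F^\times}\Psi(\gamma\nu)\Bigr|,\qquad|\nu|^{-1}\prec\frac{N(\fe\fk^3)}X,
\end{equation}
where
\begin{gather*}
\Psi(x)=U(x_\infty)\,1_{\widehat O}(x_\fin)\,\Kl_\fk(Ax)\overline{\Kl_{\fk'}(A'x)},\\
U(x)=G_\zeta(x)\overline{G_{\zeta'}(\rho x)},\qquad A=\frac{-1}{y\zeta\nu},\qquad A'=\frac{-\rho}{y\zeta'\nu}.
\end{gather*}
We have $v_\fp(A)=-2v_\fp(\fk)$ for $\fp\mid\fk$ and $v_\fp(A')=-2v_\fp(\fk')$ for $\fp\mid\fk'$, as Lemma \ref{lem:corr} requires.

\subsection{Poisson summation}
By \eqref{eq:G} and \eqref{eq:delta},
\[\mathcal DU(x)\ll\delta(\rho)^\sigma\delta(x)^\sigma(1+\|x\|)^{-J}.\]
In particular, $U$ extends by zero to a continuous function on $F_\infty$. Split $U$ smoothly into pieces on which $|x|_v\asymp H_v$, with $H_v\in2^\Z$ for $v\mid\infty$. By partial integration, the Fourier transform of such a piece is
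\[\ll\delta(\rho)^\sigma\prod_{v\mid\infty}H_v\min(H_v^\sigma,H_v^{-2})(1+H_v|\xi|_v)^{-2}.\]
Summing over the pieces gives
\begin{equation}\label{eq:Uhat}
\widehat U(\xi)\ll\delta(\rho)^\sigma\prod_{v\mid\infty}(1+|\xi|_v)^{-1-\sigma}.
\end{equation}
At a prime $\fp\mid\fk\fk'$, the local factor of $\widehat\Psi$ is the correlation $\mathcal C$ of Lemma \ref{lem:corr}. At any other prime it is bounded by the indicator function of $\fD^{-1}O_\fp$. Since $\Psi(0)=0$, Poisson summation gives
\[\sum_{\gamma\in F^\times}\Psi(\gamma\nu)=|\nu|^{-1}\sum_{h\in F}\widehat\Psi(h/\nu).\]
This is justified because $\Psi$ is continuous and decays rapidly, and because the right side converges absolutely, as we now show.

\subsection{The non-zero frequencies}
For $h\ne0$, Lemma \ref{lem:corr}(i) gives
\[\widehat\Psi(h/\nu)\prec|\widehat U(h/\nu_\infty)|\sum_{\substack{\fg\mid\fk\cap\fk'\\ (h/\nu)\subset(\fg\fD)^{-1}}}N(\fg)^{-1/2}.\]
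Fix $\fg$ and integers $n_v\ge0$ for $v\mid\infty$. The $h\neq0$ with $(h/\nu)\subset(\fg\fD)^{-1}$ and $|h/\nu|_v\le2^{n_v}$ form a box of volume $|\nu|N(\fg\fD)\prod_v2^{n_v}$. We sum over the $n_v$ using Lemma \ref{lem:box}(i) and \eqref{eq:Uhat}, and obtain
\[|\nu|^{-1}\sum_{h\ne0}|\widehat\Psi(h/\nu)|\prec\delta(\rho)^\sigma\sum_{\fg\mid\fk\cap\fk'}N(\fg)^{1/2}\prec\delta(\rho)^\sigma M^{1/2}.\]
Now $\sum_\rho\delta(\rho)^\sigma\ll1$ by Lemma \ref{lem:box}(iii), and there are $\prec1$ choices of $\fe$. So these frequencies contribute $\prec M^{1/2}\#\mathcal Z$ to \eqref{eq:gram}.

\subsection{The zero frequency}
By Lemma \ref{lem:corr}(ii), $\widehat\Psi(0)=0$ unless $\fk=\fk'$. In that case $\fc=\fc'$, the element $\rho$ is a unit, and $A'/A=\rho\zeta/\zeta'$.

Fix $\zeta$, $\fe$ and $\rho$, and let $\zeta'$ run over the elements of $\mathcal Z$ with denominator $\fc$. They are distinct modulo $\widehat O$, so the classes of $\rho\zeta/\zeta'$ in $(O_F/\fc)^\times$ are distinct. Hence each class in $(O_F/\fk)^\times$ occurs at most $N(\fe)$ times. Lemma \ref{lem:corr}(ii), together with \eqref{eq:inner} and \eqref{eq:Uhat}, gives
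\[\sum_{\zeta'}|\nu|^{-1}|\widehat\Psi(0)|\prec\delta(\rho)^\sigma\frac{N(\fe^2\fk^3)}X\le\delta(\rho)^\sigma\frac{C^3}X .\]
Summing over $\rho$ and $\fe$ as before, we get a contribution $\prec C^3/X$ to \eqref{eq:gram}. This proves Proposition \ref{prop:B}, and with it Theorem \ref{thm:main}.

\section{Appendix: the local Voronoi identity}

Normalizations and signs of the Voronoi formula vary in the literature, so we verify that \eqref{eq:local} satisfies \eqref{eq:dual}. We use the notation of Section \ref{sec:kl} and write $\omega$ for $\omega(\fp)$. Let $\Theta_l$ be the $l$-th term of \eqref{eq:local}.

Let $l\ge1$. On the shell $|x|=p^{2l}$, the function $\Kl_l$ is $p^{l/2}(1-1/p)$ times the multiplicative convolution of $\psi1_{|u|=p^l}$ with itself. For $|x|<p^{2l}$ it equals $-p^{-1/2}$ if $l=1$, and $0$ if $l\ge2$.

\emph{Ramified $\eta$.} Let $\eta$ have conductor $\fp^n$ with $n\ge1$. Put $\varepsilon(\eta)=\varepsilon(\eta,\frac12,\psi)$ and $\tau=p^{-n/2}(1-1/p)^{-1}$. The Gauss integral $\int_{|u|=p^l}\psi\eta\,d^\times u$ equals $\tau\varepsilon(\eta^{-1})$ for $l=n$, and vanishes for all other $l$. So both sides of \eqref{eq:dual} vanish if $n>j$. If $n\le j$, only $\Theta_n$ contributes, and
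\[Z(\Phi,\eta)=\tau\Lambda(\fp^{j-n})\eta(\zeta)^{-1}\varepsilon(\eta^{-1}),\qquad
Z(\Theta_n,\eta^{-1})=\tau\omega^n\Lambda(\fp^{j-n})\eta(-\zeta)^{-1}\varepsilon(\eta)^2 .\]
Now \eqref{eq:dual} follows from $\Gamma(\eta)=\omega^n\varepsilon(\eta)^3$ and $\varepsilon(\eta)\varepsilon(\eta^{-1})=\eta(-1)$.

\emph{Unramified $\eta$.} Put $u=\eta(\varpi)p^{-1/2}$ and $u'=1/(pu)$. Put $h_i=p^{i/2}\Lambda(\fp^i)$, so that $h_{-1}=0$. Let $e_1,e_2,\omega$ be the elementary symmetric functions of the Satake parameters. Then $\Gamma(\eta)=E/\tilde E$, where
\[E=1-e_1u+e_2u^2-\omega u^3=\Bigl(\sum_{i\ge0}h_iu^i\Bigr)^{-1},\qquad\tilde E=1-\omega^{-1}(e_2u'-e_1u'^2+u'^3).\]
Only $\Theta_0$ and $\Theta_1$ contribute, and
\begin{align*}
Z(\Phi,\eta)&=\sum_{i\ge j}h_iu^i-\frac{h_{j-1}u^{j-1}}{p-1},\\
Z(\Theta_0+\Theta_1,\eta^{-1})&=u^j\,\frac{h_j-h_{j-1}u'}{\tilde E}+\omega pu^{j+2}\Bigl(\frac{ph_{j-1}}{p-1}-\frac{h_{j-1}-h_{j-2}u'}{\tilde E}\Bigr).
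\end{align*}
Multiply the first line by $E$ and the second by $\tilde E$. Both become
\[h_ju^j+(\omega h_{j-2}-e_2h_{j-1})u^{j+1}+\omega h_{j-1}u^{j+2}-\frac{h_{j-1}u^{j-1}}{p-1}E,\]
which proves \eqref{eq:dual}.

\begin{thebibliography}{KLMS20}

\bibitem[Be26]{Be} F. Berta, \emph{Subconvexity problem on $\GL_3$ over number fields: the twist aspect}, arXiv:2602.20095.

\bibitem[Bl12]{Bl} V. Blomer, \emph{Subconvexity for twisted $L$-functions on $\GL(3)$}, Amer. J. Math. 134 (2012).

\bibitem[Br06]{Br} F. Brumley, \emph{Effective multiplicity one on $\GL_N$ and narrow zero-free regions for Rankin--Selberg $L$-functions}, Amer. J. Math. 128 (2006).

\bibitem[GJ72]{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[HN18]{HN} R. Holowinsky and P. D. Nelson, \emph{Subconvex bounds on $\GL_3$ via degeneration to frequency zero}, Math. Ann. 372 (2018).

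\bibitem[IT13]{IT} A. Ichino and N. Templier, \emph{On the Vorono\u{\i} formula for $\GL(n)$}, Amer. J. Math. 135 (2013).

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, AMS Colloq. Publ. 53, 2004.

\bibitem[Ju92]{Ju} M. Jutila, \emph{Transformations of exponential sums}, Proceedings of the Amalfi Conference on Analytic Number Theory (Maiori, 1989), Univ. Salerno, 1992.

\bibitem[KLMS20]{KLMS} E. Kowalski, Y. Lin, Ph. Michel and W. Sawin, \emph{Periodic twists of $\GL_3$-automorphic forms}, Forum Math. Sigma 8 (2020).

\bibitem[La94]{La} S. Lang, \emph{Algebraic number theory}, 2nd ed., Springer, 1994.

\bibitem[Li11]{Li} X. Li, \emph{Bounds for $\GL(3)\times\GL(2)$ $L$-functions and $\GL(3)$ $L$-functions}, Ann. of Math. 173 (2011).

\bibitem[LRS99]{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{On the generalized Ramanujan conjecture for $\GL(n)$}, Proc. Sympos. Pure Math. 66, Part 2, 1999.

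\bibitem[Mi06]{Mi} S. D. Miller, \emph{Cancellation in additively twisted sums on $\GL(n)$}, Amer. J. Math. 128 (2006).

\bibitem[MSc06]{MSc} S. D. Miller and W. Schmid, \emph{Automorphic distributions, $L$-functions, and Voronoi summation for $\GL(3)$}, Ann. of Math. 164 (2006).

\bibitem[MSp04]{MS} W. M\"uller and B. Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$}, Geom. Funct. Anal. 14 (2004).

\bibitem[Mu13]{Mu0} R. Munshi, \emph{Shifted convolution sums for $\GL(3)\times\GL(2)$}, Duke Math. J. 162 (2013).

\bibitem[Mu15]{Mu1} R. Munshi, \emph{The circle method and bounds for $L$-functions IV: subconvexity for twists of $\GL(3)$ $L$-functions}, Ann. of Math. 182 (2015).

\bibitem[Mu16]{Mu2} R. Munshi, \emph{Twists of $\GL(3)$ $L$-functions}, arXiv:1604.08000.

\bibitem[Qi16]{Qi1} Z. Qi, \emph{Cancellation in the additive twists of Fourier coefficients for $\GL_2$ and $\GL_3$ over number fields}, arXiv:1610.05380.

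\bibitem[Qi20]{Qi2} Z. Qi, \emph{Subconvexity for $L$-functions on $\GL_3$ over number fields}, arXiv:2007.10949.

\bibitem[Sc26]{Sc} R. Schumacher, \emph{Subconvexity for $\GL_3(\A_F)$ $L$-functions}, arXiv:2612.44846.

\bibitem[Sh19]{Sh} P. Sharma, \emph{Subconvexity for $\GL(3)\times\GL(2)$ twists}, with an appendix by W. Sawin, arXiv:1906.09493.

\end{thebibliography}
\end{document}
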